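\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mc{O}}
\newcommand{\X}{\mc{X}}
\newcommand{\Y}{\mc{Y}}
\newcommand{\Z}{\mc{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
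\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}

\title[Non-excellent bases]{Artin's axioms, descent and non-excellent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Artin's algebraicity criterion, in Starr's form for a
composition of 1-morphisms, from excellent base schemes to all locally
Noetherian base schemes. The stack must satisfy descent along
completions, and its diagonal must be quasi-compact with affine fibers.
None of these three conditions can be omitted. Over a Dedekind scheme,
excellent or not, fppf descent suffices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Artin's criterion, \cite[Theorem 5.3]{Versal}, recognizes algebraic
stacks by their deformation theory. Starr showed that its hypotheses may
be checked separately for a stack $\Y$ and for a 1-morphism
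$f:\X\to\Y$, \cite[Proposition 1.1]{Starr}. The criterion has been
refined by Conrad and de Jong, Hall, Hall and Rydh, and the Stacks
Project, \cite{CdJ,Hall,HR,Stacks}. In all these versions the base is
excellent, or at least its local rings at points of finite type are
G-rings. The reason is Artin approximation, which turns a versal
deformation into a family of finite type. De Jong asked whether
excellence is really needed, expecting that sometimes it is, \cite{dJ}.

Over other bases approximation fails, and the usual argument produces a
smooth chart only after the base is completed. One would like to descend
this chart, but it carries no descent datum. We construct a different
chart instead, by passing to a blowing up and then returning along one
projective line at a time.

A stack $\X$ over $S$ satisfies \emph{descent along completions} if it
satisfies effective descent for $C\to\wh{C}$ whenever $C$ is the local
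ring of a finite type $S$-scheme at a point of finite type. Every fpqc
stack does. A ring homomorphism is \emph{ind-fppf} if it is faithfully
flat and is a filtered colimit of flat, finitely presented algebras. The
other terms below are recalled in Section~\ref{sec-axioms}.

\begin{thm}\label{thm-main}
Let $S$ be a locally Noetherian scheme. Let $f:\X\to\Y$ be a 1-morphism
of limit preserving stacks over $S$, with obstruction theories $O_\Y$
and $O_f$. Assume that $\X$ is an fppf stack, and assume the following.
\begin{enumerate}
\item[(1)] Both $\X$ and $\Y$ are homogeneous.
\item[(2)] For every complete Noetherian local $\OO_S$-algebra $H$ whose
residue field has finite type over $S$, the functor
$\X(H)\to\varprojlim\X(H/\mf{m}^n)$ is fully faithful with dense image.
\item[(3)] The functors $\Aut$, $D$ and $O$ of $\Y$ and of $f$ are
constructible.
\item[(4)] Over an integral, finite type $S$-scheme, an automorphism of
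an object of $\X$ is trivial on a dense open as soon as it is trivial at
a dense set of points of finite type.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] If $\X$ satisfies descent along completions, its diagonal is
representable by quasi-separated algebraic spaces. If moreover the
diagonal is quasi-compact with affine fibers, then $\X$ is algebraic.
\item[(b)] If $\OO_{S,s}\to\wh{\OO}_{S,s}$ is ind-fppf for every point
$s$ of finite type, then $\X$ is algebraic.
\end{enumerate}
\end{thm}

Conditions (1)--(4) are those of \cite[Proposition 1.1]{Starr}. As in
\cite{HR}, we take Schlessinger's condition to be an equivalence of
categories, and we ask for full faithfulness in (2).

Part (a) places no restriction on $S$. An algebraic stack with
quasi-affine diagonal is an fpqc stack, \cite[Corollaire 10.7]{LMB}, so
for such stacks the added hypotheses are also necessary. Part (b)
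contains the known case of G-rings, by Popescu's theorem. It also covers
every scheme of finite type over an arbitrary Dedekind scheme, because
torsion-free algebras over a discrete valuation ring are flat.

The second result shows that the added hypotheses cannot be removed.

\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item[(i)] Let $S$ be any locally Noetherian scheme with a point $s$ of
finite type such that $\OO_{S,s}$ is not a G-ring. Then some \'etale
sheaf over $S$ is limit preserving, satisfies (1)--(4), has diagonal a
closed immersion, and is not algebraic.
\item[(ii)] Over a certain normal Noetherian local $\QQ$-algebra of
dimension $2$, there are non-algebraic, limit preserving fppf stacks
satisfying (1)--(4) of each of the following kinds: a subsheaf of the
base; a stack with proper diagonal satisfying descent along completions;
and an fpqc sheaf of sets.
\end{enumerate}
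\end{thm}

Each stack in (ii) violates exactly one hypothesis of (a): descent,
affineness of the fibers, and quasi-compactness, respectively. The first
confirms de Jong's expectation. We do not determine the exact class of
bases over which fppf descent alone suffices.

\medskip\noindent
\textbf{Sources of the method.}
Section~\ref{sec-axioms} follows Flenner, \cite{Flenner}, and
\cite{HR}. Lemma~\ref{lem-line} uses the strategy of Alper, Hall and
Rydh, \cite{AHR}: deform, apply Tannaka duality, then algebraize. Its
control of the equations is modeled on \cite{CdJ}. Reduction by
flattening is the usual pattern for $h$-descent, cf.\ \cite{HLP}. Blowing
up two elements at a time is analogous to Tate's reduction to Laurent
coverings, and these blowings up appear in Kelly's chain topology,
\cite{Kelly}. Elliptic curve torsors with monodromy around a loop are a
familiar source of counterexamples going back to Raynaud, cf.\
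\cite{Tannaka}.

\section{The axioms and openness of versality}\label{sec-axioms}

This section recalls the axioms and checks that openness of versality
needs no hypothesis on $S$. A \emph{stack} is a stack in groupoids on
$(\mathrm{Aff}/S)$ for the \'etale topology, extended to all $S$-schemes
by gluing. Algebraic stacks are as in \cite{Stacks}. We write $\X(A)$ for
$\X(\Spec A)$, and $\X_T$ for $\X\times_ST$. The image in (2) is
\emph{dense} if every formal object agrees, to any prescribed order, with
an object of $\X(H)$.

\subsection{Deformations and obstructions}
A stack $\X$ is \emph{homogeneous} if
\begin{equation}\label{eq-homog}
\X(A'\times_AB)\longrightarrow\X(A')\times_{\X(A)}\X(B)
\end{equation}
is an equivalence for all finite type $\OO_S$-algebras such that $A'\to A$
is surjective with nilpotent kernel and $B\to A_\red$ is surjective. For
an algebraic stack, \eqref{eq-homog} is an equivalence for arbitrary
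rings and arbitrary $B\to A$, \cite[Tag 07WN]{Stacks}.

Let $f:\X\to\Y$ be a 1-morphism of homogeneous stacks. Let $A$ have
finite type, let $a\in\X(A)$, and let $M$ be a finite $A_\red$-module.
Denote by $\Exal_\X(A,M)$ the set of classes of square-zero extensions of
$A$ by $M$ together with a lift of $a$. Denote by $D_{f,a}(M)$ the set of
classes of lifts of $a$ to $A\oplus M$ over the trivial lift of $f(a)$,
and by $\Aut_{f,a}(M)$ the automorphism group of the trivial such lift.
By homogeneity these are linear functors of $M$, cf.\ \cite{Hall,HR}.
The last two are unchanged when $A$ is replaced by a quotient over which
$M$ is a module.

An \emph{obstruction theory} for $f$ consists of linear functors
$O_{f,a}$ and natural maps $\Exal_\Y(A,M)\to O_{f,a}(M)$, compatible with
localization of $A$, whose kernels consist of the extensions that lift to
$\X$. The absolute notions are those for the structure morphism to $S$.
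There are exact sequences
\begin{gather}
D_f\to\Exal_\X\to\Exal_\Y\to O_f,\label{eq-four}\\
0\to\Aut_f\to\Aut_\X\to\Aut_\Y\to D_f\to D_\X\to D_\Y\to O_f.
\label{eq-seven}
\end{gather}

\begin{defn}\label{defn-constr}
One of the functors $F=\Aut,D,O$ is \emph{constructible} if, for all
$(A,a)$, the following hold.
\begin{enumerate}
\item[(i)] Each $F_a(M)$ is a finite module, and
$F_a(M)_h\cong F_{a|A_h}(M_h)$ for $h\in A$.
\item[(ii)] If $A_0=A_\red$ is a domain, there is an $h\in A$, nonzero in
$A_0$, such that
\[
F_a(A_0)\otimes k(y)\longrightarrow F_{a|A_{h'}}(k(y))
\]
is bijective for every multiple $h'$ of $h$ and every maximal ideal $y$
of $A_{h'}$. For $F=O$ only injectivity is required.
\end{enumerate}
\end{defn}

These conditions follow from (S2), (4.1.i) and (4.1.iii) of
\cite{Versal,Starr}. Conditions (1)--(4) and descent along completions
are inherited by $\X_T\to\Y_T$ for every finite type $S$-scheme $T$. The
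functors $\Aut$, $D$ and $O$ are unchanged.

\subsection{Completions}\label{ssec-compl}
Let $s$ be a point of finite type and let $R=\OO_{S,s}$. For a local
homomorphism $R\to C$, denote by $C^\natural$ the localization of
$C\otimes_R\wh{R}$ at its unique prime over $\mf{m}_C$. It is faithfully
flat over $C$.

Suppose $C$ is the local ring of a finite type $S$-scheme at a point of
finite type. Then $C^\natural$ is excellent, with completion $\wh{C}$.
Popescu's theorem, \cite{Popescu}, says that a regular homomorphism of
Noetherian rings is a filtered colimit of smooth ones. Thus
$C^\natural\to\wh{C}$ is ind-fppf. It follows that $C\to\wh{C}$ is
ind-fppf if $R\to\wh{R}$ is.

A limit preserving fppf stack satisfies descent for ind-fppf maps, since
a descent datum comes from a finite stage. So in case (b) of
Theorem~\ref{thm-main}, descent along completions is automatic.

\subsection{Openness of versality}
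Let $H$ be a complete Noetherian local ring and let $\xi\in\X(H)$. The
pair $(H,\xi)$ is \emph{versal} if it has the infinitesimal lifting
property for surjections of Artin local rings with the residue field of
$H$. By homogeneity and passage to the limit, it then has the lifting
property for surjections of complete local rings carrying formal objects.

A 1-morphism $U\to\X$ from a finite type scheme is versal at a finite
type point $u$ if $\wh{\OO}_{U,u}$ is versal. Suppose so, and suppose
that $\X$ is limit preserving with representable, quasi-separated
diagonal. Then every base change $U\times_\X Z\to Z$ is smooth at every
$k(u)$-point over $u$. Indeed, one reduces to $Z$ of finite type and
applies \cite[IV.17.14.2]{EGA}.

\begin{lem}\label{lem-span}
Assume (1) and (3). Let $A$ have finite type, let $a\in\X(A)$, and let
$A_0=A/\mf{p}$ for a prime $\mf{p}$. There exist $h\notin\mf{p}$ and
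finitely many classes in $\Exal_\X(A,A_0)$ whose images span
$\Exal_\X(A_{h'},k(y))$ for every multiple $h'$ of $h$ and every maximal
ideal $y\supset\mf{p}$ of $A_{h'}$.
\end{lem}

\begin{proof}
First let $\X=S$. Write $A$ as the quotient of a polynomial algebra by an
ideal $J$. Then $\Exal_S(A,M)$ is a quotient of $\Hom(J,M)$, and it
suffices to choose $h$ making $J\otimes A_0$ free.

Next we pass from $\Y$ to $\X$. The same step passes from $S$ to $\Y$.
The classes chosen for $\Y$ form a single extension $A'$ of $A$ by
$A_0^r$, with a lift of $f(a)$. Let $\mf{p}'\subset A'$ be the preimage
of $\mf{p}$. By the Artin--Rees lemma, $(\mf{p}')^n\cap A_0^r=0$ for some
$n$. Then
\[
A'=A\times_{A/\mf{p}^n}A'/(\mf{p}')^n.
\]
By homogeneity, the pushout of $A'$ along a map $A_0^r\to M$ lifts to
$\X$ if and only if the pushout of $A'/(\mf{p}')^n$ does. The same holds
after localizing.

Let $O$ be the obstruction functor of $f$ at $a|A/\mf{p}^n$, and consider
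the obstruction map $o:\Hom(A_0^r,A_0)\to O(A_0)$. Replace $h$ by a
multiple making the image and cokernel of $o$ free, and satisfying
Definition~\ref{defn-constr}(ii) for $O$ and for $D_{f,a|A_0}$. Then the
image of $\ker o$ spans the space of those maps $A_0^r\to k(y)$ whose
pushouts lift to $\X$. Lift generators of $\ker o$ to $\Exal_\X(A,A_0)$,
and adjoin the images of generators of $D_{f,a}(A_0)$. By
\eqref{eq-four}, these classes suffice.
\end{proof}

\begin{prop}\label{prop-open}
Let $\X$ be a limit preserving fppf stack with representable,
quasi-separated diagonal, and assume (1) and (3). If $U\to\X$ is versal
at $u$, it is smooth on a neighborhood of $u$.
\end{prop}

\begin{proof}
We may assume $U=\Spec A$. Let $A'$ be an extension of $A$ by a finite
module, with a lift of the given object. The projection
$U\times_\X\Spec A'\to\Spec A'$ is smooth at the diagonal point over $u$.
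So the diagonal section over $A$ lifts near $u$. In other words, the
extension splits near $u$.

Let $N$ be the set of finite type points at which $U\to\X$ is not versal.
Suppose that an irreducible component $V(\mf{p})$ of $\overline{N}$
contains $u$. The finitely many classes of Lemma~\ref{lem-span} split on
a neighborhood of $u$. Hence $\Exal_\X(A_{h'},k(y))=0$ for some $y\in N$
and some $h'$ such that $y$ is a closed point of $\Spec A_{h'}$.

Consider a lifting problem at $y$ for a small extension $C'\to C$. By
homogeneity it makes $A_{h'}\times_CC'$ into a class of this zero group,
and a splitting solves the problem. This contradicts $y\in N$.

Thus $U\to\X$ is versal at all finite type points near $u$. For a limit
preserving, homogeneous fppf stack with representable diagonal over a
locally Noetherian base, this implies smoothness, \cite[\S\S1--2]{HR}.
\end{proof}

\section{Algebraization over a Noetherian base}\label{sec-alg}

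Sections \ref{ssec-chart}--\ref{ssec-flat} prove the following
proposition. Section~\ref{ssec-diag} deduces Theorem~\ref{thm-main}.

\begin{prop}\label{prop-alg}
Let $\X$ be a limit preserving fppf stack with representable,
quasi-separated diagonal, and assume (1)--(3). Then $\X$ is algebraic if
$S$ is as in Theorem~\ref{thm-main}(b). It is also algebraic if it
satisfies descent along completions and its diagonal is quasi-compact
with affine fibers.
\end{prop}

\subsection{Charts over the completed base}\label{ssec-chart}
A \emph{chart} is a smooth 1-morphism from an affine scheme. The image of
a flat, locally finitely presented 1-morphism from a scheme to $\X$ is an
algebraic open substack, \cite[Theorem 6.1]{Versal},
\cite[Tag 06DC]{Stacks}.

Since $\X$ is limit preserving, it suffices to show that every
$x\in\X(k)$, with $k$ a field of finite type over $S$, lies in an
algebraic open substack. Fix $x$. We may replace $S$ by a flat, finite
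type $S$-scheme having a point with residue field $k$. So assume that $S$
is affine and that $k=k(s)$ for a closed point $s$. Put $R=\OO_{S,s}$.

\begin{notat}
Let $\mc{L}$ be the category of local rings $\Lambda=\OO_{T,t}$, where
$T$ has finite type over $S$ and $t$ is a point of finite type over $s$.
The morphisms are the local $R$-homomorphisms. Call $\Lambda$ \emph{good}
if $(x,t)$ lies in an algebraic open substack of $\X_T$, and \emph{bad}
otherwise. This depends only on $\Lambda$.

A \emph{versal pair over $\Lambda$} is a pair $(H,\xi)$, versal for
$\X_\Lambda$, such that $H$ has the residue field of $\Lambda$ and $\xi$
lifts $x$.
\end{notat}

The goal is to prove that $R$ is good. We use two facts repeatedly.
\begin{enumerate}
\item[(G1)] Let $\Lambda\to\Lambda'$ be a morphism of $\mc{L}$. If
$\Lambda$ is good, so is $\Lambda'$. The converse holds if the morphism
is flat. In particular, to prove that $\Lambda$ is good we may first make
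a flat extension realizing any finite extension of its residue field.
\item[(G2)] Versal pairs exist. If a versal pair over $\Lambda$ is the
completion of a pair $(A,a)$, with $A$ a $\Lambda$-algebra in $\mc{L}$,
then $\Lambda$ is good.
\end{enumerate}
The converse in (G1) follows from the theorem on flat images just quoted.
For (G2), the Schlessinger--Rim theorem gives a versal formal object. By
(2) it agrees modulo $\mf{m}^2$ with an effective one. By versality the
two differ by an endomorphism of $H$ that is the identity modulo
$\mf{m}^2$, hence by an automorphism. The last assertion of (G2) is
Proposition~\ref{prop-open} for $\X_T$.

\begin{lem}\label{lem-hat}
There are a finite type $\OO_S$-algebra $B$ and a homomorphism
$B\to\wh{R}$ such that $B_v$ is good, where $v$ is the image of the closed
point. In particular, $x$ lies in an algebraic open substack $\X'$ of
$\X_{\wh{R}}$.
\end{lem}

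\begin{proof}
Over a G-ring, an effective versal object of a limit preserving stack is
the completion of a family of finite type, \cite{CdJ},
\cite[Tag 07XH]{Stacks}. Applied over $\wh{R}$, this gives an affine,
finite type $\wh{R}$-scheme $U$ and a 1-morphism $U\to\X_{\wh{R}}$ that is
versal at a $k$-point $u$ over $x$.

Write $\wh{R}$ as a filtered colimit of finite type $\OO_S$-algebras $B$.
For large $B$ the family comes from some $U_B\to\X_B$. The colimit over
$B$ turns the morphisms
\begin{equation}\label{eq-limit}
U_B\times_\X U\longrightarrow\Spec B\times_SU
\end{equation}
into a base change of $U\to\X_{\wh{R}}$, which is smooth at the diagonal
point $(u,u)$. So \eqref{eq-limit} is smooth at $(u,u)$ for large $B$,
\cite[IV.17.7.8]{EGA}.

For such $B$, the 1-morphism $U_B\to\X_B$ is versal at $u$. Indeed,
consider a lifting problem for $C'\to C$. The Artin ring $C'$ is
canonically an $\wh{R}$-algebra, so the given object over $C'$ lifts to
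$U$, through $u$. This converts the problem into a lifting problem for
\eqref{eq-limit} at $(u,u)$, which has a solution. Now apply
Proposition~\ref{prop-open} to $\X_B$.
\end{proof}

If $R\to\wh{R}$ is ind-fppf, then $B\to\wh{R}$ factors through a flat,
finitely presented $R$-algebra. So $R$ is good by (G1). This proves the
first assertion of Proposition~\ref{prop-alg}. From now on, assume the
hypotheses of the second.

\subsection{Square-zero extensions}

\begin{lem}\label{lem-thick}
Let $(H,\xi)$ be a versal pair over $\Lambda\in\mc{L}$, and let
$I\subset H$ be an ideal with $I^2=0$. Suppose that $(H/I,\xi)$ is the
completion of a pair $(A_0,a_0)$, with $A_0$ a $\Lambda$-algebra in
$\mc{L}$. Then $\Lambda$ is good.
\end{lem}

\begin{proof}
Let $P=A_0\times_{H/I}H$, a square-zero extension of $A_0$ by $I$. For a
flat $P$-algebra $P'$ we have
\[
P'=(A_0\otimes_PP')\times_{(H/I)\otimes_PP'}(H\otimes_PP').
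\]
The corresponding functor \eqref{eq-homog} is fully faithful, because the
Isom sheaves of $\X$ are algebraic spaces.

Take $P'=P^\natural$. Then $A_0\otimes_PP'=A_0^\natural$ is a local
$\wh{R}$-algebra whose closed point maps to $x$. So $a_0$ and $\xi$ pull
back to objects of the algebraic stack $\X'$, and they glue to an object
of $\X(P^\natural)$. Full faithfulness over the tensor powers of
$P^\natural$ gives this object a descent datum for $P\to P^\natural$.

The ring $P$ is the filtered union of those $\Lambda$-subalgebras
$A\in\mc{L}$ that surject onto $A_0$. Since $\X$ is limit preserving, the
descent datum comes from one for $A\to A^\natural$, for some $A$. It
becomes effective on refining the cover to $A\to\wh{A}$. Algebraic spaces
are fpqc sheaves, \cite[Tag 0APL]{Stacks}, so the datum itself is
effective. For the same reason, the resulting object $a\in\X(A)$ maps to
$\xi$.

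Enlarge $A$ so that $M=\ker(A\to A_0)$ generates $I$. Then $\wh{A}\to H$
is surjective. Let $N$ be its kernel. By versality there is a section
$\sigma:H\to\wh{A}$ carrying $\xi$ to $a$ as formal objects. Thus
\[
\wh{M}=\sigma(I)\oplus N.
\]
It remains to replace $N$ by a complement defined over $A$.

Let $\epsilon$ be the projector onto $N$. Idempotents of finite algebras
over a Henselian local ring lift from the closed fiber. So, after
replacing $A$ by an \'etale neighborhood with the same completion, there
is an idempotent $\epsilon'\in\End(M)$ congruent to $\epsilon$ modulo
$\mf{m}_A\End(\wh{M})$. Its image $N'$ is an ideal of $A$.

The endomorphism $\epsilon'\epsilon+1-\epsilon$ of $\wh{M}$ is congruent
to $1$, hence invertible, and it fixes $\sigma(I)$. It maps $N$ onto
$\wh{N}'$, because $\epsilon'\epsilon\epsilon'$ is an automorphism of
$\wh{N}'$. Hence $\wh{M}=\sigma(I)\oplus\wh{N}'$. So $\sigma$ identifies
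$(H,\xi)$ with the completion of $(A/N',a)$, and (G2) applies.
\end{proof}

\begin{lem}\label{lem-nil}
Let $\Lambda\in\mc{L}$ and let $J\subset\Lambda$ be an ideal with
$J^2=0$. If $\Lambda/J$ is good, so is $\Lambda$.
\end{lem}

\begin{proof}
By (G1) we may assume that a chart of $\X_{\Lambda/J}$ has a rational
point over $x$. Let $(A_0,a_0)$ be its local ring, and let $(H,\xi)$ be a
versal pair over $\Lambda$. Both $\wh{A}_0$ and $H/JH$ are versal over
$\Lambda/J$. So both are power series rings over the minimal versal ring,
compatibly with the formal objects, \cite[Tag 06T5]{Stacks}. After
adjoining variables to $A_0$ or to $H$, the two pairs are formally
isomorphic, hence isomorphic by (2). Apply Lemma~\ref{lem-thick}.
\end{proof}

\subsection{Neighborhoods of a line}
We recall two results.

First, let $\Z_0\subset\Z$ be a square-zero thickening of algebraic
stacks. Let $W_0\to\Z_0$ be a smooth morphism from a scheme, with
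relative tangent bundle $\mc{T}$, and let $\mc{J}$ be the pullback to
$W_0$ of the ideal of $\Z_0$. The obstruction to a smooth lift $W\to\Z$
lies in $H^2(\mc{T}\otimes\mc{J})$, and two lifts differ by a class in
$H^1(\mc{T}\otimes\mc{J})$. See \cite[Theorem 1.4]{Olsson} and the
section ``Lifting affines'' of \cite{Stacks}. On $\PP^1_V$ with $V$
affine, $H^2$ of every quasi-coherent sheaf vanishes. Consequently $H^1$
of every globally generated quasi-coherent sheaf vanishes.

Second, let $\Z$ be a Noetherian algebraic stack with affine stabilizers,
and let $W$ be proper over a complete Noetherian local ring with maximal
ideal $\mf{n}$. Coherent Tannaka duality, \cite[Theorem 1.1]{Tannaka},
together with the Grothendieck existence theorem, gives an equivalence
\begin{equation}\label{eq-tannaka}
\Hom(W,\Z)\simeq\varprojlim\Hom(W\bmod\mf{n}^n,\Z).
\end{equation}

The next lemma is where approximation enters. Its hypotheses involve only
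finitely presented data, so it can be proved over an excellent subring.

\begin{lem}\label{lem-line}
Let $(\Lambda,\mf{m},l)$ be a Noetherian local ring. Let $\Z$ be an
algebraic stack of finite presentation over $\PP^1_\Lambda$ with affine
stabilizers. Let $V$ be an affine, finite type $l$-scheme with a rational
point $v$, and let $\PP^1_V\to\Z_l$ be a smooth morphism over $\PP^1_l$.

Then there are an affine, finite type $\Lambda$-scheme $Q$, a closed
subscheme $W\subset\PP^1_Q$, and a smooth morphism $W\to\Z$ over
$\PP^1_\Lambda$ with the following property. The closed fiber $W_l$ is
$\PP^1_{V'}$ for a closed subscheme $V'\subset Q_l$ with a rational point
$v'$, and $W_l\to\Z_l$ is induced by a smooth morphism $(V',v')\to(V,v)$.
\end{lem}

\begin{proof}
The data descend to a local subring of $\Lambda$ essentially of finite
type over $\ZZ$, cf.\ \cite[Appendix B]{Rydh}. Affineness of the
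stabilizers descends too: the inertia is affine over each stratum of a
finite stratification of a presentation of $\Z$, and this condition
descends. The conclusion is stable under local base change. So assume
that $\Lambda$ is excellent.

\medskip\noindent
\textbf{Formal neighborhood.}
Since $H^2$ vanishes, $W_0=\PP^1_V$ lifts to compatible schemes $W_n$,
smooth over $\Z\bmod\mf{m}^{n+1}$. The ideal of $W_{n-1}$ in $W_n$ is a
quotient of $(\mf{m}^n/\mf{m}^{n+1})\otimes_l\OO_{W_0}$, so its $H^1$
vanishes. Therefore functions on $W_{n-1}$ lift to $W_n$.

Embed $V$ in $\AAA^e_l$. Lifting the coordinates gives compatible closed
immersions $W_n\to\PP^1\times\AAA^e_\Lambda$. Let $\wh{P}$ be the complete
local ring of $\AAA^e_\Lambda$ at $v$. By the existence theorem and
\eqref{eq-tannaka}, the $W_n$ define a closed subscheme
$\overline{W}\subset\PP^1_{\wh{P}}$ and a morphism $\overline{W}\to\Z$
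over $\PP^1_\Lambda$. Over $l$ this is the pullback of $\PP^1_V\to\Z_l$.
The complete local rings of $\overline{W}$ at closed points are versal
for $\Z$, because the $W_n$ are smooth over the reductions of $\Z$.

\medskip\noindent
\textbf{Approximation.}
Choose an exact sequence
\[
\mc{E}_2\to\mc{E}_1\to\OO\to\OO_{\overline{W}}\to0
\]
on $\PP^1_{\wh{P}}$ with each $\mc{E}_i$ a vector bundle. By Popescu's
theorem, $\Spec\wh{P}$ is a limit of affine schemes $Q$ smooth over
$\AAA^e_\Lambda$. For a suitable $Q$, the first three terms descend to a
complex of vector bundles on $\PP^1_Q$. Its cokernel defines a closed
subscheme $W$. We may also arrange that the morphism to $\Z$ descends to
$W$, and that its closed fiber has the required form with
$V'=V\times_{\AAA^e}Q$. Let $v'$ be the image of the closed point of
$\Spec\wh{P}$.

\medskip\noindent
\textbf{Smoothness.}
The map $\wh{\OO}_{Q,v'}\to\wh{P}$ is a retraction of a power series
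extension, so its kernel is generated by a regular sequence $t$. Let $w$
be a closed point of $\PP^1_{v'}$. Let $O$, $C$ and $\overline{C}$ be the
complete local rings at $w$ of $\PP^1_Q$, $W$ and $\overline{W}$. Then
$C/tC=\overline{C}$.

The descended complex is exact at $\mc{E}_1$ modulo $t$. Hence
$\Tor_1^O(C,O/tO)=0$, so $t$ is a regular sequence in $C$. Versality of
$\overline{C}$ gives a section $\overline{C}\to C$ compatible with the
formal objects of $\Z$. Since $t$ is regular, the induced map
$\overline{C}[[t]]\to C$ is an isomorphism. So $C$ is versal, and
$W\to\Z$ is smooth at $w$.

The nonsmooth locus is closed in $W$ and misses $\PP^1_{v'}$. As $W$ is
proper over $Q$, shrinking $Q$ around $v'$ removes it.
\end{proof}

\subsection{Blowing up two elements}
Let $\Lambda\in\mc{L}$ have maximal ideal $\mf{m}$ and residue field $l$,
and let $g_0,g_1\in\mf{m}$. Denote by $L\subset\PP^1_\Lambda$ the zero
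scheme of $g_0z_1-g_1z_0$. Its closed fiber is $\PP^1_l$. In every local
ring of $L$, one of $g_0,g_1$ divides the other.

\begin{lem}\label{lem-functions}
For every $\Lambda$-algebra $H$, the map $H\to\Gamma(L_H,\OO)$ is
surjective and its kernel has square zero.
\end{lem}

\begin{proof}
The ideal $\mc{J}$ of $L_H$ in $\PP^1_H$ fits in an exact sequence
$0\to\mc{K}\to\OO(-1)\to\mc{J}\to0$ with $\mc{J}\mc{K}=0$. Thus
$H^1(\mc{J})=0$, which gives surjectivity. The kernel is
$I=H^0(\mc{J})\cong H^1(\mc{K})$, and this module is annihilated by $I$.
\end{proof}

\begin{lem}\label{lem-rigid}
Let $p:W\to T$ be a proper, finitely presented morphism of schemes with
geometrically connected fibers and $p_*\OO_W=\OO_T$. Then
$\X(T)\to\X(W)$ is fully faithful.
\end{lem}

\begin{proof}
We show that $J(T)\to J(W)$ is bijective for every algebraic space $J$
that is locally of finite presentation over $T$ with affine fibers.
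Comparing stalks of \'etale sheaves, we may assume that $T$ is strictly
Henselian, with closed point $t$.

Let $W\to J$ be a $T$-morphism. Since $J_t$ is affine, its restriction to
$W_t$ factors through the spectrum of $\Gamma(W_t,\OO)$. This is an Artin
local ring with separably closed residue field. So the restriction lifts
to an affine scheme $J'$ \'etale over $J$. By proper base change for
sections of \'etale sheaves, \cite[XII.5.1]{SGA4}, the lift extends to
$W$. As $J'$ is affine, it factors through $T$. This proves surjectivity.

Injectivity follows by applying surjectivity to the equalizer of two
sections of $J$, which is a monomorphism to $T$.
\end{proof}

\begin{prop}\label{prop-blow}
If the local rings of $L$ at all closed points are good, then $\Lambda$
is good.
\end{prop}

\begin{proof}
By hypothesis, the image of $\PP^1_l\to\X_L$ defined by $x$ lies in a
quasi-compact algebraic open substack $\Z\subset\X_L$. This stack has
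finite presentation over $\PP^1_\Lambda$, and it has affine stabilizers.

By Lemma~\ref{lem-hat} there is a chart $U\to\X_{\wh{\Lambda}}$ whose
image contains $x$. By (G1) we may assume that it has a rational point
$u$ over $x$. Shrink $U$ so that $\PP^1_{U_l}$ maps into $\Z$. Apply
Lemma~\ref{lem-line} with $(V,v)=(U_l,u)$ to get $W\subset\PP^1_Q$ and
$V'$. Smooth algebras lift along surjections, \cite[Tag 07M8]{Stacks}, so
$V'$ is the closed fiber of a smooth, affine $U$-scheme. Replacing $U$ by
this scheme, assume that $(V',v')=(U_l,u)$.

Modulo each power of $\mf{m}$, both $W$ and $U\times_\Lambda L$ are
smooth lifts of $\PP^1_{U_l}\to\Z_l$. The relative tangent bundle of this
morphism is pulled back from the affine scheme $U_l$. The successive
ideals are globally generated. So all the groups
$H^1(\mc{T}\otimes\mc{J})$ vanish, and the two systems of lifts are
compatibly isomorphic over $\Z$.

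Let $H=\wh{\OO}_{U,u}$, with its object $\xi$. This is a versal pair over
$\Lambda$. Put $W^0=W\times_Q\Spec\OO_{Q,u}$. We have shown that the
formal completions of $W^0$ and $L_H$ along $\PP^1_u$ are isomorphic over
$\Z$.

The ring $A_0=\Gamma(W^0,\OO)$ is finite over $\OO_{Q,u}$. It is local,
because the closed fiber $\PP^1_u$ is connected. So $A_0\in\mc{L}$. The
theorem on formal functions and Lemma~\ref{lem-functions} give
\[
\wh{A}_0\cong\Gamma(L_H,\OO)=H/I,\qquad I^2=0.
\]
Both $W^0\otimes_{A_0}\wh{A}_0$ and $L_H$ are proper over this ring. By
the existence theorem and \eqref{eq-tannaka}, they are isomorphic over
$\Z$. Therefore the object of $\X(W^0)$ given by $W\to\Z$ becomes, over
$\wh{A}_0$, the pullback of $\xi\bmod I$.

The morphism $W^0\to\Spec A_0$ comes from a Stein factorization. So it
satisfies the hypotheses of Lemma~\ref{lem-rigid} after every flat base
change. Apply that lemma over the second and third tensor powers of
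$\wh{A}_0$ over $A_0$. It gives $\xi\bmod I$ a descent datum for
$A_0\to\wh{A}_0$. By descent along completions, $\xi\bmod I$ comes from
an object of $\X(A_0)$. Lemma~\ref{lem-thick} now shows that $\Lambda$ is
good.
\end{proof}

\subsection{Flattening}\label{ssec-flat}

\begin{claim}\label{claim-domain}
If $\Lambda$ is bad and all its proper quotients are good, then $\Lambda$
is a domain. In particular, every bad ring has a bad integral quotient.
\end{claim}

\begin{proof}
Suppose $g_0g_1=0$ with both factors nonzero. Let $A$ be the local ring
of the associated scheme $L$ at a closed point. If $g_0$ divides $g_1$ in
$A$, then $g_1^2=0$ in $A$. The ring $A/g_1A$ is an algebra over the good
ring $\Lambda/g_1\Lambda$. So $A$ is good, by (G1) and
Lemma~\ref{lem-nil}. The other case is symmetric.
Proposition~\ref{prop-blow} now contradicts that $\Lambda$ is bad.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop-alg}]
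Suppose $R$ is bad. Choose a bad quotient $\overline{R}$ all of whose
proper quotients are good. It is a domain by Claim~\ref{claim-domain}. By
(G1), it injects into every bad $\overline{R}$-algebra in $\mc{L}$.

Let $B$ be as in Lemma~\ref{lem-hat}. By generic flatness and the
flattening theorem, \cite[Th\'eor\`eme 5.2.2]{RG}, there is a nonzero
ideal $\mf{a}\subset\overline{R}$ such that the strict transform of
$\Spec(B\otimes\overline{R})$ is flat over the blowing up of $\mf{a}$.

Among the bad domains $\Lambda\in\mc{L}$ over $\overline{R}$, choose one
for which $\mf{a}\Lambda$ has the fewest generators. Suppose that a
minimal generating set contains two elements $g_0,g_1$. By
Proposition~\ref{prop-blow} and Claim~\ref{claim-domain}, there is a bad
domain over $\Lambda$ in which one of them divides the other. This
contradicts minimality. So $\mf{a}\Lambda$ is principal and nonzero, and
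$\Spec\Lambda$ maps to the blowing up.

Pulling back the strict transform shows that the quotient $B'$ of
$B\otimes_{\OO_S}\Lambda$ by its $\Lambda$-torsion is flat over
$\Lambda$. Since $\Lambda^\natural$ is flat over $\Lambda$, the map
$B\otimes_{\OO_S}\Lambda\to\Lambda^\natural$ factors through $B'$. Consider
the local ring of $B'$ at the image of the closed point of
$\Spec\Lambda^\natural$. It belongs to $\mc{L}$, it is an algebra over the
good ring $B_v$, and it is flat over $\Lambda$. By (G1), $\Lambda$ is
good. This is a contradiction.
\end{proof}

\subsection{The diagonal}\label{ssec-diag}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Section~\ref{ssec-compl}, $\X$ satisfies descent along completions in
both cases. By Proposition~\ref{prop-alg}, it suffices to show that its
diagonal is representable and quasi-separated.

The functors $\Aut_\X$ and $D_\X$ are constructible. To see this, apply
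the five lemma to \eqref{eq-seven}. For
Definition~\ref{defn-constr}(ii), first localize so that all terms,
images and cokernels for $M=A_0$ are free.

Let $a,b$ be objects over an affine, finite type $S$-scheme $T$, and put
$\mc{I}=\Isom(a,b)$. Let $J\subset T'$ be the equalizer of two sections
of $\mc{I}$ over an affine, finite type $T$-scheme $T'$. Both $\mc{I}$ and
$J$ are limit preserving, homogeneous fppf sheaves satisfying (2) and
descent along completions. Relative to $T$ and $T'$ respectively, their
deformations and obstructions are
\[
D_{\mc{I}}=\Aut_\X,\quad O_{\mc{I}}=D_\X,\qquad
D_J=0,\quad O_J=\Aut_\X.
\]
Here the obstruction is the difference of two lifts of an object,
respectively of an isomorphism. So both sheaves satisfy (3).

The diagonal of $J$ is an isomorphism, so $J$ is an algebraic space by
Proposition~\ref{prop-alg}. By (4) and Noetherian induction, $T'$ has a
finite stratification by reduced subschemes over each of which $J$ is
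empty or everything. Thus the monomorphism $J\to T'$ is quasi-compact.
Now Proposition~\ref{prop-alg} applies to $\mc{I}$, which is therefore a
quasi-separated algebraic space. Test schemes that are not of finite type
are handled by limit preservation.
\end{proof}

\section{Stacks that are not algebraic}\label{sec-ex}

This section proves Theorem~\ref{thm-sharp}. The following observation is
used twice. Let $F$ be a limit preserving, formally \'etale subsheaf of a
finite type $S$-scheme $T$, containing every map to $T$ from the spectrum
of a complete Noetherian local ring. Then $F\to T$ satisfies (1)--(4),
with $\Aut_f=D_f=O_f=0$. If $F$ is algebraic, then $F\to T$ is a
surjective \'etale monomorphism, so $F=T$.

\subsection{\'Etale sheaves}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(i)]
Let $C$ be the strict Henselization of $(\OO_{S,s})_\red$. It is not a
G-ring, since that property would descend to $\OO_{S,s}$. Rotthaus proved
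that a Noetherian local ring with the Artin approximation property is
excellent, \cite{Rotthaus}. Hence some affine, finite type $C$-scheme $V$
has a $\wh{C}$-point but no $C$-point. (Congruence conditions can be
absorbed into the equations.)

Descend $V$ to an affine \'etale neighborhood $(T,t)$ of $s$ in $S_\red$,
with $t$ closed. The strict Henselization of $\wh{\OO}_{T,t}$ is a
Henselian G-ring with completion $\wh{C}$. So $V$ has a point over it, by
Popescu's theorem.

Let $F\subset T$ consist of the maps $T'\to T$ such that $T'_\red$ lifts,
\'etale locally, to $V\sqcup(T\smallsetminus\{t\})$. This is a limit
preserving, formally \'etale subsheaf. A map from the spectrum of a
complete local ring either avoids $t$ or factors through
$\Spec\wh{\OO}_{T,t}$, so it belongs to $F$. But $F\neq T$, because
$V(C)$ is empty.
\end{proof}

\subsection{A loop in the completion}
Heitmann proved that a complete local ring of depth at least $2$, in
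which no nonzero integer is a zerodivisor, is the completion of a local
unique factorization domain, \cite{Heitmann}. Henselizing, we obtain a
normal, strictly Henselian local $\QQ$-algebra $R$ of dimension $2$ with
\[
\wh{R}=\CC[[x,y,z]]/(xyz).
\]
Let $S=\Spec R$. Its punctured spectrum $S^\circ$ is a Dedekind scheme.
Hence $R\to\wh{R}$ is ind-fppf over every affine open of $S^\circ$. For an
$R$-algebra $A$, write $A^{(n)}$ for the tensor product over $R$ of $A$
with $n$ copies of $\wh{R}$.

Let $\pi:\widetilde{S}\to S$ be the blowing up of the closed point. Over
$\wh{R}$ it is a union of three blown-up planes, which meet in pairs and
have no common point. Glue the trivial $\ZZ$-torsors on these three
components by $0$, $0$ and $1$. This defines a $\ZZ$-torsor $\gamma$ on
$\widetilde{S}_{\wh{R}}$.

Over $R^{(2)}$, the torsor $p_2^*\gamma-p_1^*\gamma$ is trivial on every
geometric fiber of $\pi$. Indeed, $R^{(2)}/\mf{m}_RR^{(2)}=\CC$, and over
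$S^\circ$ the fibers are points. All the fibers are connected. By proper
base change for sections, this torsor is the pullback of a $\ZZ$-torsor
$\tau$ on $\Spec R^{(2)}$. There is an associative isomorphism
$p_{12}^*\tau+p_{23}^*\tau\cong p_{13}^*\tau$.

Let $E$ be an elliptic curve over $\QQ$ with a rational point $e$ of
infinite order. Let $G$ be one of $\ZZ$, $\Ga$, $E$, with the
homomorphism $\ZZ\to G$ given by $1$, $1$, $e$, respectively. Write
$\tau_G$ and $\gamma_G$ for the induced torsors. Define $\X^G(A)$ to be
the groupoid of \'etale $G$-torsors $P$ over $A^{(1)}$, together with an
isomorphism
\[
p_1^*P+\tau_G\cong p_2^*P
\]
over $A^{(2)}$ satisfying the cocycle condition over $A^{(3)}$.

\begin{claim}\label{claim-axioms}
The stack $\X^G$ is a limit preserving, formally smooth fppf stack
satisfying (1)--(4) with $\Y=S$. It becomes $BG$ over $\wh{R}$ and over
$S^\circ$.
\end{claim}

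\begin{proof}
The stack is a finite limit of the stacks $A\mapsto BG(A^{(n)})$. So it
is a limit preserving fppf stack, and it is homogeneous by flatness of
$\wh{R}$. Over $\wh{R}$ the cover has a section, so $\X^G$ becomes $BG$.
Over $S^\circ$ we have $\tau=p_2^*\gamma-p_1^*\gamma$. There
$P-\gamma_G$ has an ordinary descent datum, which is effective by
ind-fppf descent.

Every complete local $R$-algebra lies over $S^\circ$ or is an
$\wh{R}$-algebra. This gives (2). Lifts across a square-zero extension by
$M$ are governed by the Amitsur complex of $\Lie G\otimes M$ for
$A\to A^{(1)}$, which is exact in positive degrees. Hence
$\Aut(M)=\Lie G\otimes M$ and $D=O=0$. This gives (3) and formal
smoothness. The automorphism sheaf of every object is $G$, which gives
(4).
\end{proof}

\begin{claim}\label{claim-descent}
The stacks $\X^\ZZ$ and $\X^{\Ga}$ are fpqc stacks. The stack $\X^E$
satisfies descent along completions.
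\end{claim}

\begin{proof}
Torsors under $\ZZ$ or $\Ga$ satisfy fpqc descent, since they are
ind-quasi-affine, \cite[Tag 0APK]{Stacks}. This proves the first
assertion.

For $\X^E$, the Isom sheaves are fpqc sheaves, so only effectivity is in
question. For local rings $C$ over $S^\circ$ it follows from
Section~\ref{ssec-compl}. So let $C$ lie over the closed point. A descent
datum for $C\to\wh{C}$ defines an fpqc $E$-torsor $P$ over $C^{(1)}$, with
an isomorphism as above, which is \'etale locally trivial over
$\wh{C}^{(1)}$. We must show that $P$ is \'etale locally trivial.

The sheaf $P$ is limit preserving, being an equalizer of limit preserving
functors. So \'etale local triviality of $P$ descends along ind-fppf
maps, and it can be checked on local rings. Over an affine open of
$S^\circ$, the composite $C\to C^\natural\to\wh{C}$ is ind-fppf, hence so
is $C^{(1)}\to\wh{C}^{(1)}$. This settles the points over $S^\circ$.

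The other points of $\Spec C^{(1)}$ lie in $\Spec C^\natural$. The map
$C^\natural\to\wh{C}$ is ind-fppf, and $P$ is \'etale locally trivial over
$\wh{C}$ because $C^{(1)}\to\wh{C}$ factors through $\wh{C}^{(1)}$. This
settles the remaining points.
\end{proof}

\begin{claim}\label{claim-empty}
Neither $\X^E$ nor $\X^\ZZ$ has an object over $R$.
\end{claim}

\begin{proof}
Since $\X^\ZZ$ maps to $\X^E$, it suffices to treat $\X^E$. Let $P$ be an
object over $R$. As a torsor over the strictly Henselian ring $\wh{R}$,
it is trivial. On the other hand, $P-\gamma_E$ descends to an $E$-torsor
on $S^\circ$. The group $H^1(S^\circ,E)$ is torsion, because it injects
into Galois cohomology by the valuative criterion. So for some $n>0$, the
torsor $n\gamma_E$ is trivial on the punctured spectrum of $\wh{R}$.

A trivialization consists of morphisms $\phi_1,\phi_2,\phi_3$ from the
three punctured planes to $E$. On the three punctured axes they satisfy,
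respectively,
\[
\phi_1=\phi_2,\qquad\phi_2=\phi_3,\qquad\phi_3=\phi_1\pm ne.
\]
Rational maps from a regular scheme to an Abelian scheme are everywhere
defined, \cite[Corollary 8.4.6]{BLR}. So each $\phi_i$ extends across the
origin. Evaluating there gives $ne=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(ii)]
A smooth algebraic stack over $R$ with nonempty closed fiber has an
object over $R$, since $R$ is strictly Henselian. So $\X^E$ is not
algebraic. Its diagonal is representable by Theorem~\ref{thm-main}(a).
The diagonal is proper because it is so after base change to $\wh{R}$.
This is the second example.

Let $F\subset S$ consist of the schemes over which $\X^\ZZ$ has objects
fppf locally. This is a limit preserving fppf sheaf containing all
complete local rings. Over a scheme in $F$, the stack $\X^\ZZ$ is fppf
locally $B\ZZ$. So it is algebraic and \'etale there, and it has objects
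\'etale locally. Since objects lift across nilpotent thickenings, $F$ is
formally \'etale. Also $F\neq S$ by Claim~\ref{claim-empty}. Thus $F$ is
not algebraic. This is the first example.

Finally, $\tau_{\Ga}$ is a trivial torsor, and its composition law is an
Amitsur $2$-cocycle, hence a coboundary. So $\X^{\Ga}\cong B\Ga$. Put
\[
F'=\X^\ZZ\times_{B\Ga}S.
\]
This is a limit preserving fpqc stack. It is a sheaf of sets, because
$\ZZ\to\Ga$ is injective. The projection $f:F'\to\X^\ZZ$ is a
$\Ga$-torsor, so $\Aut_f=O_f=0$ and $D_f(M)=M$. Moreover $F'$ is
algebraic over $\wh{R}$ and over $S^\circ$. Hence (1)--(4) hold for $f$.
If $F'$ were algebraic, it would be smooth and would have an $R$-point,
contradicting Claim~\ref{claim-empty}. This is the third example.
\end{proof}

\end{document}
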